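\documentstyle[aps,prb]{revtex}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\ov{\overline}
\def\bk{{\bf k}}

\begin{document}
\draft
\title{When planar disorder in a superlattice is not bulk disorder:\\
fractional weak localization and infinite in-plane conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when weak disorder on the planes of a superlattice acts as
anisotropic bulk disorder. It does so, with a massless Cooperon for any
number of planes per period, unless an occupied Bloch state vanishes on all
the planes. The exception includes $\delta$ doping at the center of the
wells or barriers. There the Cooperon is
$(a|K|^{3/2}+D_zQ^2+\tau_\phi^{-1})^{-1}$, and the $B^{1/2}$
magnetoconductance of a bulk metal is replaced by $B^{5/8}$ along the growth
axis and $B^{3/8}$ in the planes. We give the full scaling functions. We
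also prove, without perturbation theory, that for every bounded stationary
disorder on such planes the in-plane dc conductivity is infinite at almost
every Fermi energy above the lowest such state.
\end{abstract}

Take electrons of mass $m$ in a bounded potential $U(z)$ of period $d$, with
$\hbar=1$. The clean Hamiltonian $H_o$ has eigenstates
$e^{ik\cdot\rho}\Phi_{nq}(z)$ with energies $\epsilon_k+\epsilon_{nq}$, where
$\epsilon_k=k^2/2m$ and $|\Phi_{nq}|^2$ has unit mean over a period. The
momenta $k,K$ lie in the planes and $q,Q$ lie along $\hat z$. Time reversal
gives $\Phi_{n,-q}=\Phi_{nq}^*$ and $\epsilon_{n,-q}=\epsilon_{nq}$, with or
without reflection symmetry. Rough interfaces or dopant sheets occupy $N$
planes in each period:
\be
H=H_o+\sum_l\sum_{j=1}^N V_{jl}(\rho)\,\delta(z-c_j-ld)\;.
\label{ham}
\ee

Kastrinakis \cite{gk} studied weak localization in this model. He concluded
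that one plane per period is equivalent to anisotropic bulk disorder, and
that a second plane generally gives the Cooperon a mass. We find the exact
condition for the equivalence, solve the case in which it fails, and show
that there is no mass. This part of the work is at leading order in the
standard weak disorder expansion \cite{lr}. We then prove that the failure
of the equivalence persists at any disorder strength.

Call a Bloch function {\em nodal} if it vanishes on all the scattering
planes. It carries no current, so it is a multiple of a real solution with
$\varphi(z+d)=\pm\varphi(z)$. It therefore lies at a miniband edge,
$q_\nu=0$ or $\pi/d$, at some energy $\epsilon_\nu$. We call the superlattice
nodal if there is such a state with $\epsilon_\nu<\epsilon_F$.

This case needs no fine tuning. Let $N=1$, and let $z=c$ be a mirror plane of
$U$, such as the center of a well or barrier. Every Dirichlet eigenfunction
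on $[c,c+d]$ has definite parity about the midpoint. Hence
$\varphi'(c+d)=\pm\varphi'(c)$, and it continues to a nodal state. The lowest
one is an edge of the first minigap.

Put $\kappa=q-q_\nu$. If the adjacent gap is open, then
$\epsilon_{nq}\simeq\epsilon_\nu+\kappa^2/2m_\nu$ with $m_\nu$ finite. We
equate the current ${\rm Im}(\Phi^*\Phi')/m$ at the plane to the velocity
$\kappa/m_\nu$. This gives
\be
|\Phi_{nq}(c)|\simeq\frac{m\,|\kappa|}{|m_\nu\,\varphi'(c)|}\;,
\label{zero}
\ee
so the zero is always simple.

We first treat $N=1$, with
$\langle V_l(\rho)V_{l'}(\rho')\rangle=V^2\delta_{ll'}\delta(\rho-\rho')$.
The mean potential and the real part of the self-energy form a periodic
$\delta$ comb. It is absorbed in $H_o$ and leaves the nodal states unchanged.
We assume that the level widths are small compared with the miniband widths,
the minigaps and $\epsilon_F-\epsilon_\nu$. The averaged Green's function is
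then diagonal in $\alpha=(n,k,q)$, and equals
$(\xi_\alpha\pm i\gamma_\alpha/2)^{-1}$ with
$\xi_\alpha=\epsilon_F-\epsilon_k-\epsilon_{nq}$. A bar denotes the Fermi
surface average,
\be
\ov X=\frac{m}{4\pi^2N_F}\sum_n\int_{\epsilon_{nq}<\epsilon_F}dq
\int\frac{d\theta}{2\pi}\,X\;,
\ee
where $N_F$ is the density of states per spin and $\theta$ is the direction
of $k$. With $p_\alpha=|\Phi_{nq}(c)|^2$ and $w=2\pi N_FV^2/d$, the Born
scattering rate is
\be
\gamma_\alpha=w\,\ov p\,p_\alpha\;.
\ee
Near a nodal state $\gamma\simeq b_\nu\kappa^2$, with $b_\nu>0$ fixed by
(\ref{zero}). The in-plane speed there is
$v_\nu=\sqrt{2(\epsilon_F-\epsilon_\nu)/m}$.

The scattering probability is even in each velocity, so the Drude
conductivity has no vertex corrections. With an additional relaxation rate
$s$ it is $\sigma_{ii}=2e^2N_F\,\ov{v_i^2/(\gamma+s)}$. The coefficient
$D_z=\ov{v_z^2/\gamma}$ is always finite, because $v_z^2\propto\kappa^2$ at a
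node. The in-plane coefficient $D=\ov{v_x^2/\gamma}$ is finite only in the
non-nodal case. In the nodal case
\be
\sigma_{xx}\simeq\frac{e^2}{2\pi}\sum_\nu
\frac{\epsilon_F-\epsilon_\nu}{\sqrt{b_\nu s}}\;,\qquad s\to0\;.
\label{drude}
\ee
The in-plane diffusion coefficient of Ref.~\cite{gk} contains
$\int dq\,|\Phi_{nq}|^{-2}$, and it diverges in this case too.

The mechanism behind (\ref{drude}) is known. States that avoid the
scatterers occur in $\delta$-doped layers \cite{hf} and in multilayer films
\cite{mp}. L\'evy flights caused by zeros of the scattering rate have been
studied in graphene \cite{gatt} and in models with nodal impurities
\cite{wrf,huang}. What we need is their effect on interference in the
superlattice.

For the Cooperon, pair the state $\alpha$ with $(n,K-k,Q-q)$. Put
$y=K\cdot v+Qv_z$ and $s=\tau_\phi^{-1}-i\omega$, where $\tau_\phi^{-1}$ is
the dephasing rate. Each impurity line gives $(V^2/d)p_\alpha p_{\alpha'}$,
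and each rung gives $\int d\xi\,G^RG^A=2\pi/(\gamma+s+iy)$. The dependence of
the form factors on $Q$ changes $C^{-1}$ below by $O(\ov\gamma d^2Q^2)$,
which is negligible against $D_zQ^2$. The ladder is a geometric series, with
sum
\be
\frac{\gamma_\alpha\gamma_{\alpha'}}{2\pi N_F}\,C\;,\qquad
C^{-1}=\ov{\left(\gamma-\frac{\gamma^2}{\gamma+s+iy}\right)}\;.
\label{ladder}
\ee
The $s$ derivative of the bracket is $\gamma^2/(\gamma+s+iy)^2$. It is
bounded by one, and it tends to one for small $s,K,Q$. Using the symmetry
$v\to-v$ at $s=0$, we obtain
\be
C\simeq\frac1{s+\Lambda(K,Q)}\;,\qquad
\Lambda=\ov{\left(\frac{\gamma y^2}{\gamma^2+y^2}\right)}\;.
\label{coop}
\ee

If $\gamma$ has no zero, then $\Lambda\simeq DK^2+D_zQ^2$. In the nodal case
take $K\sim\varepsilon^{2/3}$ and $Q\sim\varepsilon^{1/2}$ with
$\varepsilon\to0$, and split the $q$ integral at
$|\kappa|=\varepsilon^{1/4}$. In the outer region $y\ll\gamma$, and the
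contribution is $D_zQ^2[1+o(1)]+O(K^2\varepsilon^{-1/4})$. The last term is
$o(\varepsilon)$. In the inner region $Qv_z=O(\varepsilon^{3/4})$ is
negligible against $Kv_\nu$, and we use
\be
\int_{-\infty}^{\infty}\frac{b\kappa^2\,d\kappa}{b^2\kappa^4+y^2}
=\frac{\pi}{\sqrt{2b|y|}}\;.
\label{int}
\ee
Let $I_\beta=\Gamma(\frac{\beta+1}2)/[\sqrt\pi\,\Gamma(\frac\beta2+1)]$ be
the angular mean of $|\cos\theta|^\beta$. The two cases then read
\be
\Lambda\simeq a|K|^\mu+D_zQ^2\;,\qquad
\left\{\begin{array}{lll}
\mu=2\;, & a=D & \mbox{(non-nodal)}\;,\\[1mm]
\mu=\frac32\;, &
a=\displaystyle\frac{m\,I_{3/2}}{4\sqrt2\,\pi N_F}
\sum_\nu\frac{v_\nu^{3/2}}{\sqrt{b_\nu}} & \mbox{(nodal)}\;.
\end{array}\right.
\label{lam}
\ee
By (\ref{zero}), no other exponent can occur.

In the conductivity corrections we must keep the momentum dependence of the
current vertex, as in the ballistic theory of weak localization \cite{dkg}.
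The four Green's functions of the bare Hikami box integrate to
$4\pi/[\gamma(\gamma^2+y^2)]$. Together with (\ref{ladder}) this gives
\be
\delta\sigma_{ii}=-\frac{2e^2}{\pi}\int\frac{d^2K\,dQ}{(2\pi)^3}\,
\frac{{\cal D}_i(K,Q)}{\tau_\phi^{-1}+\Lambda(K,Q)}\;,\qquad
{\cal D}_i=\ov{\left(\frac{v_i^2\gamma}{\gamma^2+y^2}\right)}\;.
\label{wl}
\ee
Each of the two boxes dressed by an impurity line is proportional to the
square of $\ov{v_ipy/(\gamma^2+y^2)}$. This integrand is bounded and tends to
zero with $K,Q$, so these boxes do not affect the leading singularities.
Dominated convergence gives the limit of ${\cal D}_z$. The in-plane vertex
follows from (\ref{int}) and $I_{-1/2}=3I_{3/2}$. In both cases
\be
{\cal D}_z\simeq D_z\;,\qquad
\frac{{\cal D}_x+{\cal D}_y}{2}\simeq\frac{\mu\,a}{2(\mu-1)}\,|K|^{\mu-2}\;.
\label{vert}
\ee
Integrating (\ref{wl}) over $Q$ and then over $a|K|^\mu$, we find the
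temperature dependence
\be
\delta\sigma_{zz}(T)-\delta\sigma_{zz}(0)=
-\frac{e^2\,\Gamma(\frac2\mu)\,\Gamma(\frac12-\frac2\mu)}{2\pi^{5/2}\mu}\,
\frac{\sqrt{D_z}}{a^{2/\mu}}\;\tau_\phi^{\,1/2-2/\mu}\;.
\label{temp}
\ee
For $\mu=2$ this is the $\tau_\phi^{-1/2}$ law of anisotropic bulk disorder
\cite{bwr,sjk}, as in Ref.~\cite{gk}. In the nodal case the law is
$\tau_\phi^{-5/6}$.

We now apply a field $B\parallel\hat z$, and put $\ell=(2eB)^{-1/2}$. We take
$\ell$ much longer than the typical mean free path $v_F/\ov\gamma$. The
relevant flights have length of order $\ell$, far below the cyclotron radius
$2mv_\nu\ell^2$, so they are straight. Each acquires the phase
$2e\int A\cdot d\rho$. Thus, for each direction of $v$, we replace $K\cdot v$
by $\Pi\cdot v$ in (\ref{coop}) and (\ref{wl}), where $\Pi=-i\nabla+2eA$.

The operator $X=\ell\,\Pi\cdot v/|v|$ (in-plane $v$) is the coordinate of the
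harmonic oscillator whose states $|n\rangle$ are the Landau levels of the
pair. The average over $\theta$ removes all off-diagonal elements. Each power
$|K|^\beta$ in (\ref{lam}) and (\ref{vert}) therefore becomes
$\ell^{-\beta}\lambda_n(\beta)$, with
$\lambda_n(\beta)=\langle n|\,|X|^\beta|n\rangle/I_\beta$. Mehler's formula
for the oscillator eigenfunctions is
\[
\sum_nt^n\psi_n(X)^2=[\pi(1-t^2)]^{-1/2}\,e^{-X^2(1-t)/(1+t)}\;.
\]
Multiplying by $|X|^\beta$ and integrating, we obtain
\be
\sum_{n\ge0}\lambda_n(\beta)\,t^n=\Gamma\!\left(1+\frac\beta2\right)
\frac{(1+t)^{\beta/2}}{(1-t)^{1+\beta/2}}\;.
\label{gen}
\ee
Equivalently, $\lambda_0=\Gamma(1+\beta/2)$ and
$(n+1)\lambda_{n+1}=(1+\beta)\lambda_n+n\lambda_{n-1}$. As checks,
$\lambda_n(0)=1$ and $\lambda_n(2)=2n+1$. The singularities of (\ref{gen}) at
$t=\pm1$ give
\be
\lambda_n(\beta)=(2n+1)^{\beta/2}[1+O(n^{-2})]+O(n^{-1-\beta/2})\;.
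\label{asym}
\ee

Each Landau level has density $1/2\pi\ell^2$. We integrate (\ref{wl}) over
$Q$ and subtract the zero-field value. With $x=\ell^\mu/a\tau_\phi$, the
magnetoconductance is
\bea
\Delta\sigma_{zz}&=&\frac{e^2}{2\pi^2}\sqrt{\frac{D_z}{a}}\;
(2eB)^{1-\mu/4}\,f_0(x)\;,\label{mz}\\
\Delta\sigma_{xx}&=&\frac{e^2}{2\pi^2}\,\frac{\mu}{2(\mu-1)}
\sqrt{\frac{a}{D_z}}\;(2eB)^{\mu/4}\,f_{\mu-2}(x)\;,\label{mx}\\
f_\beta(x)&=&\lim_{L\to\infty}\left[
\int_0^L\frac{(2t)^{\beta/2}\,dt}{\sqrt{(2t)^{\mu/2}+x}}
-\sum_{n=0}^{L-1}\frac{\lambda_n(\beta)}{\sqrt{\lambda_n(\mu)+x}}\right]\;.
\eea
The limits exist by (\ref{asym}). For weak dephasing, $x\to0$, put
$r=\mu/4-\beta/2$. Then
\be
f_\beta(0)=(2^{-r}-1)\,\zeta(r)-\sum_{n\ge0}\left[
\frac{\lambda_n(\beta)}{\sqrt{\lambda_n(\mu)}}-\frac1{(2n+1)^r}\right]\;.
\ee
For $\mu=2$ the sum vanishes and $f_0(0)=0.605/\sqrt2$, which is Kawabata's
result \cite{kawa}. For $\mu=3/2$ the first few terms give
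$f_0(0)\approx0.20$ and $f_{-1/2}(0)\approx0.53$. Hence, in a nodal
superlattice,
\be
\Delta\sigma_{zz}\approx0.20\,\frac{e^2}{2\pi^2}\sqrt{\frac{D_z}a}\,
(2eB)^{5/8}\;,\qquad
\Delta\sigma_{xx}\approx0.80\,\frac{e^2}{2\pi^2}\sqrt{\frac a{D_z}}\,
(2eB)^{3/8}\;.
\label{main}
\ee
The ratio $\Delta\sigma_{xx}/\Delta\sigma_{zz}$ varies as $B^{-1/4}$. For any
anisotropic bulk disorder it is the constant $D/D_z$.

Interference of L\'evy paths has been observed for light \cite{burr}, and the
weak localization correction for superdiffusive electrons has been examined
in Refs.~\cite{gatt,huang}. We know of no earlier derivation of the field
dependence (\ref{mz})--(\ref{main}).

The cleanest observable is $\Delta\sigma_{zz}$. A field along $\hat z$
conserves $v_z$ and $\gamma$, so $\sigma_{zz}$ has no classical
magnetoresistance, whereas $\sigma_{xx}$ has a large one. The temperature
should exceed the cyclotron energy, to damp quantum oscillations. Bulk
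impurities or a finite sheet thickness add a residual rate $\gamma_o$ at the
node. Then (\ref{drude}) holds with $s=\gamma_o$, and (\ref{main}) holds for
$v_F/\ov\gamma\ll\ell\ll v_\nu/\gamma_o$.

Consider next $N$ independent planes per period, with strengths $w_j$. Put
$h_j=\sqrt{w_j}\,|\Phi_{nq}(c_j)|^2$, so that $\gamma=\sum_j\ov h_jh_j$. The
ladder is now $h(\alpha)^T{\cal M}^{-1}h(\alpha')/2\pi N_F$, with the
$N\times N$ matrix
\be
{\cal M}_{ij}=\delta_{ij}-\ov{\left(\frac{h_ih_j}{\gamma+s+iy}\right)}\;.
\ee
At $s=y=0$ we have
$\sum_j{\cal M}_{ij}\ov h_j=\ov h_i-\ov{h_i\gamma/\gamma}=0$. The vector
$\ov h$ and the matrix $\ov{h_ih_j/\gamma}$ have positive entries, so this
zero mode is simple by the Perron--Frobenius theorem.

Since $h_j\le\gamma/\ov h_j$ and terms odd in $y$ cancel, small $s,K,Q$
change ${\cal M}$ only by $O(|s|+\Lambda)$. First order perturbation theory
therefore gives
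${\cal M}^{-1}\simeq\ov h\,\ov h^T/(\ov h^T{\cal M}\,\ov h)$. The denominator
is exactly $C^{-1}$ of (\ref{ladder}), and $\ov h^Th=\gamma$. All the results
above thus hold for every $N$, with $\gamma$ the total rate. This rate
vanishes only at states that vanish on all $N$ planes.

In particular, the mass term of Ref.~\cite{gk} is absent. Correlations
between the planes cannot restore it. At $K=Q=0$, time reversal makes the
impurity line equal to the scattering probability, whose sum over final
states is $\gamma$. A constant distribution is then always a zero mode. This
is the Ward identity of Vollhardt and W\"olfle \cite{vw}.

Finally we remove the restriction to weak disorder. Let $V_{jl}(\rho)$ be any
bounded, real, measurable random field that is stationary in $\rho$ and $l$,
on a separable probability space. No independence or smallness is assumed,
and the minigaps may be closed. With $G=(E+i\eta-H)^{-1}$, the
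Kubo--Greenwood conductivity at Fermi energy $E$ is
\be
\sigma(E,\eta)=\frac{2e^2}\pi\,{\cal T}\,[v_x\,{\rm Im}G\;v_x\,{\rm Im}G]
=\frac{2e^2\eta^2}\pi\,{\cal T}\,[(Gv_xG)^\dagger Gv_xG]\;,
\label{kubo}
\ee
where ${\cal T}$ is the averaged trace per unit volume. The dc limit is
$\eta\to0$.

\medskip\noindent{\bf Theorem.} {\em Let $\varphi$ be a nodal state with
energy $\epsilon_\nu$.}

(i) {\em For almost every $E>\epsilon_\nu$, $\sigma(E,\eta)\to\infty$ as
$\eta\to0$.}

(ii) {\em Let $V=V^o+uW$, where $V^o,W$ are bounded and jointly stationary,
and $W\ge W_o>0$. Fix any $E>\epsilon_\nu$. For almost every real $u$ there
is $c>0$ such that $\sigma(E,\eta)\ge c\,\eta^{-1/2}/|\ln\eta|$ for all small
$\eta$.}
\medskip

For $W=1$, $u$ shifts the mean potential of the sheets. For $V^o=0$, it is
the disorder strength. The power in (ii) matches (\ref{drude}) with
$s=2\eta$.

Related rigorous work concerns lattice models with a potential on a
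sublattice \cite{es,kk,hkk}. For planes, Ref.~\cite{hkk} shows that
time-averaged position moments of order above two grow at least linearly in
time. That bound is compatible with a finite conductivity. Anomalous
exponents due to unscattered states have been proved in one dimension
\cite{jss,dks,nx}.

To prove the theorem we use the Bloch decomposition for stationary media
\cite{ds}. Let ${\cal H}$ be the space of stationary random functions, with
norm $\|\chi\|^2=d^{-1}\langle\int_0^d|\chi|^2dz\rangle$ and inner product
$(\cdot,\cdot)$. Let $S\chi=d^{-1/2}(\chi(c_j))_j$ be the restriction to the
planes. For $\bk=(k,q)$, $H$ acts on $e^{i\bk\cdot{\bf r}}\chi$ through the
self-adjoint operator $H_\bk$ with quadratic form
\be
\frac1{2m}\|(-i\nabla+\bk)\chi\|^2+(\chi,U\chi)+(S\chi,VS\chi)\;.
\ee
By the one-dimensional Sobolev inequality, the last term is form bounded with
relative bound zero. The form domain is thus ${\cal H}^1$, the functions with
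$\|\nabla\chi\|<\infty$.

From here on $G$ and $v$ denote the operators on ${\cal H}$ at momentum
$\bk$. By Parseval's identity, the last trace in (\ref{kubo}) is the $\bk$
integral of $\sum_n\|Gv_xG\chi_n\|^2$, where $\chi_n$ is any orthonormal
basis of nonrandom periodic functions of $z$. Keeping one term, we have
\be
\sigma(E,\eta)\ge\frac{2e^2\eta^2}{\pi}\int\frac{d^2k\,dq}{(2\pi)^3}\,
\|Gv_xG\chi_q\|^2
\label{low}
\ee
for any nonrandom unit vectors $\chi_q$.

{\em Proof of} (i). Let $P_k$ project onto the kernel of
\[
H_{(k,q_\nu)}-\epsilon_k-\epsilon_\nu
=H_{(0,q_\nu)}-\epsilon_\nu-ik\cdot\nabla_\rho/m\;.
\]
For every $k$ this kernel contains $\chi=e^{-iq_\nu z}\varphi$, and it may
contain other vectors. We first show that all of them have the free velocity:
\be
P_kv_xP_k=\frac{k_x}m\,P_k\qquad\mbox{for almost every }k\;.
\label{vel}
\ee

The operator above is linear in $k$. Let $\psi$ be in the kernel at $k$, and
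$\psi'$ in the kernel at $k+t\hat x$ with $t\ne0$. Subtracting the two
equations gives $(\partial_x\psi,\psi')=0$. For fixed $g\in{\cal H}$, the map
$k\mapsto P_kg$ is measurable, being a pointwise limit of continuous maps
formed from the resolvent. By Lusin's theorem on each line $k_y=$ const, for
almost every $k$ there are nonzero $t_i\to0$ with
$P_{k+t_i\hat x}\,g\to P_kg$. Hence $(\partial_x\psi,P_kg)=0$. Letting $g$
run through a countable dense set proves (\ref{vel}).

By Fubini's theorem, for almost every $E>\epsilon_\nu$, Eq.~(\ref{vel}) holds
almost everywhere on the circle $\epsilon_k=E-\epsilon_\nu$. Take such a
point $k$, with $k_x>0$, and write $P=P_k$. Let $R_\eta=\eta G$, evaluated at
the nearby momentum $(k+\eta t\hat x,\,q_\nu+\eta t')$. Then
$\psi_\eta=R_\eta g$ satisfies
\be
(E-H_{(k,q_\nu)})\psi_\eta+\eta\,[\,i-tv_x-t'v_z+O(\eta)\,]\,\psi_\eta
=\eta g\;,
\label{eq}
\ee
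where $O(\eta)$ is a scalar.

Since $\|R_\eta\|\le1$, Eq.~(\ref{eq}) shows that $\psi_\eta$ is bounded in
${\cal H}^1$, and that each weak limit lies in the range of $P$. Project
(\ref{eq}) with $P$ and divide by $\eta$. This identifies the limit as
$R_og$, where
\be
R_o=(i-tk_x/m-t'Pv_zP)^{-1}P\;.
\ee
Here $Pv_zP$ is bounded and self-adjoint. Also
$\|R_\eta g\|^2=-{\rm Im}(g,R_\eta g)$ tends to
$-{\rm Im}(g,R_og)=\|R_og\|^2$. So $R_\eta\to R_o$ strongly, and the same
argument applies to the adjoints. It follows that $R_\eta v_xR_\eta\chi$
converges weakly to $R_ov_xR_o\chi=(k_x/m)R_o^2\chi$.

The spectral theorem for $Pv_zP$ gives
\be
\int dt\,\left\|\frac{k_x}mR_o^2\chi\right\|^2
=\frac{k_x}m\int\frac{dt}{(1+t^2)^2}=\frac{\pi k_x}{2m}\;,
\ee
independently of $t'$. In (\ref{low}) take $\chi_q=\chi$ and change variables
to $(k_y,t,t')$. All powers of $\eta$ cancel. Fatou's lemma and weak lower
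semicontinuity of the norm then give, for every $L$,
\be
\liminf_{\eta\to0}\sigma(E,\eta)\ge\frac{2e^2}{\pi(2\pi)^3}
\int_{-L}^Ldt'\int dk_y\,\frac{\pi k_x}{2m}\;,
\ee
where the last integral is over the half circle. Letting $L\to\infty$ proves
(i).

{\em Proof of} (ii). Put $c_1=0$. For $q=q_\nu+\kappa$, define $\chi_q$ by
$e^{iqz}\chi_q=e^{i\kappa ld}\varphi(z)$ on $ld\le z\le(l+1)d$. This function
vanishes on all the planes. It solves the Schr\"odinger equation except for
kinks of size $|\varphi'(0)(1-e^{i\kappa d})|$ at $z=ld$. Therefore
\be
(H_\bk-\epsilon_k-\epsilon_\nu)\chi_q=J\,S^\dagger{\bf 1}\;,\qquad
|J|\le J_o|\kappa|\;,\qquad J_o=\frac{\sqrt d\,|\varphi'(0)|}{2m}\;,
\ee
where ${\bf 1}$ equals one on the plane $c_1$ and zero on the others. With
$\xi=E-\epsilon_k-\epsilon_\nu$, this says
$(\xi+i\eta)G\chi_q=\chi_q+JGS^\dagger{\bf 1}$. Hence
$F=(\chi_q,G\chi_q)$ obeys
\be
|(\xi+i\eta)F-1|^2\le\frac{J_o^2\kappa^2{\cal A}}{\eta}\;,\qquad
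{\cal A}=\eta\|GS^\dagger{\bf 1}\|^2=-{\rm Im}\,\Xi\;,
\label{F}
\ee
where $\Xi(u)=({\bf 1},SGS^\dagger{\bf 1})$.

We control ${\cal A}$ by the standard method of spectral averaging
\cite{sw}. The function $\Xi$ is analytic for ${\rm Im}\,u\le0$. There the
resolvent identity gives
\[
-{\rm Im}\,\Xi\ge|{\rm Im}\,u|\,\|W^{1/2}SGS^\dagger{\bf 1}\|^2
\ge|{\rm Im}\,u|\,W_o|\Xi|^2\;.
\]
So $-{\rm Im}\,\Xi$ is a nonnegative harmonic function, bounded by
$1/(W_o|{\rm Im}\,u|)$. It dominates the Poisson integral of its boundary
values. Letting $u\to-i\infty$, we get
\be
\int_{-\infty}^\infty{\cal A}\,du\le\frac\pi{W_o}
\qquad\mbox{for all }\bk\mbox{ and }\eta\;.
\label{av}
\ee

Let $k_\nu^2=2m(E-\epsilon_\nu)$. For $M\ge1$, consider the rectangle
$|k_y|\le k_\nu/2$, $|\kappa|\le\kappa_o=(\eta/8J_o^2M)^{1/2}$. Take $\eta$
so small that $\kappa_o\le\pi/d$ and $2\eta\le E-\epsilon_\nu$. For each
point of the rectangle define $k_x^\pm>0$ by $\xi=\pm\eta$. Then
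$k_x^\pm\ge k_\nu/2$ and $k_x^--k_x^+\le4m\eta/k_\nu$. Let ${\cal A}^\pm$ and
$F^\pm$ be the values at $k_x^\pm$.

By (\ref{av}) and Markov's inequality, the mean of ${\cal A}^++{\cal A}^-$
over the rectangle is at most $M/2$, except for a set of $u$ of measure at
most $4\pi/W_oM$. Outside this set, ${\cal A}^++{\cal A}^-\le M$ on at least
half of the rectangle, that is, on an area of at least $k_\nu\kappa_o$. There
(\ref{F}) gives $|F^\pm-(\pm\eta+i\eta)^{-1}|\le1/4\eta$, so that
$|F^+-F^-|\ge1/2\eta$.

Since $\partial F/\partial k_x=(\chi_q,Gv_xG\chi_q)$, the Schwarz inequality
gives
\[
\int_{k_x^+}^{k_x^-}dk_x\,\|Gv_xG\chi_q\|^2\ge\frac{k_\nu}{16m\eta^3}\;.
\]
Inserting this in (\ref{low}), we obtain, outside the exceptional set of $u$,
\be
\sigma(E,\eta)\ge
\frac{e^2\,(E-\epsilon_\nu)}{32\pi^4J_o\sqrt{8M\eta}}\;.
\ee

Now take $\eta=2^{-n}$ and $M=n^2$. The exceptional measures are summable, so
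by the Borel--Cantelli lemma almost every $u$ satisfies this bound for all
large $n$. For $\eta\le\eta'\le2\eta$, the positive operator $-{\rm Im}\,G$
at $\eta'$ is at least half of that at $\eta$. Hence
$\sigma(E,\eta')\ge\sigma(E,\eta)/4$, which completes the proof.

The theorem gives lower bounds only, and we have not shown that its
exceptional sets are empty. The interference results
(\ref{temp})--(\ref{main}) are derived only for weak disorder.

In summary, weak planar disorder is equivalent to anisotropic bulk disorder
exactly when no occupied Bloch state vanishes on all the planes. Additional
planes never give the Cooperon a mass. When such a state exists, as it does
for doping on a mirror plane once $\epsilon_F$ is above the first minigap,
weak localization follows the laws $\tau_\phi^{-5/6}$, $B^{5/8}$ and
$B^{3/8}$. The in-plane dc conductivity is then infinite at almost every
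Fermi energy above that state, however strong the disorder.

\end{document}
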